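\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newcommand{\levy}{L\'{e}vy }
\newcommand{\p}{{\mathbb P}}
\newcommand{\e}{{\mathbb E}}
\newcommand{\D}{{\mathrm d}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{A short proof of the workload formula\\ for two coupled \levy queues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Boxma and Ivanovs found the stationary workload transform of two coupled queues with independent spectrally-positive \levy inputs. Their proof constructs an entire function and shows, through growth estimates for Wiener-Hopf factors, that it is constant. We prove the same theorem with no entire function and no growth estimates. The kernel relation is read as a convolution equation between nonnegative measures on opposite half-lines, and this equation is solved by the strong Markov property and a comparison of supports. One argument covers inputs of bounded and of unbounded variation.
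\end{abstract}

\section{Introduction}
Two servers that lend each other their idle capacity form a coupled processor system. Two reservoirs that pass fixed shares of their output to each other form a fluid network. In both cases the workloads can be described by a reflected process in the quadrant:
\begin{equation}\label{eq:model}
\begin{aligned}
W_1(t)&=W_1(0)+X_1(t)+L_1(t)-r_1L_2(t),\\
W_2(t)&=W_2(0)+X_2(t)+L_2(t)-r_2L_1(t).
\end{aligned}
\end{equation}
Here $r_1,r_2\geq 0$ and $r_1r_2<1$. The inputs $X_1,X_2$ are spectrally-positive \levy processes, meaning that they have no negative jumps and are not subordinators. They are independent of each other and of the initial state. The solution is adapted and c\`adl\`ag, $W_i(t)\geq 0$, and $L_i$ is nondecreasing with $L_i(0)=0$ and $\int 1_{\{W_i(t)>0\}}\D L_i(t)=0$. This is the setting of \citet{BI}, where the interpretations and the construction of the model are discussed.

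\subsection{Stationary distribution}
Throughout, the drifts $d_i=-\e X_i(1)$ are finite and satisfy
\begin{equation}\label{eq:stability}
d_1+r_1d_2>0,\qquad d_2+r_2d_1>0.
\end{equation}
A stationary distribution then exists, see \citet{KW96}. We start the system from any such distribution and write $(W_1,W_2)$ for $(W_1(0),W_2(0))$. The main theorem of \citet{BI}, restated as Theorem~\ref{thm:main} below, gives the Laplace transform of this pair. Our purpose is to give a simpler proof of it under the same assumptions.

\subsection{Related literature and motivation}
The analysis of coupled processors by boundary value problems began with \citet{FI} for exponential service times, and was carried over to general service times by \citet[Ch.~III.3]{CB}. For \levy input, \citet{BI} derive a functional equation, restrict it to a curve on which its kernel vanishes, and factorize the coefficients. Analytic continuation then yields an entire function, and the hard part is to show that this function is constant. To do so they estimate Spitzer's integral formula for the factors, treating bounded variation first. The general case needs a bound $O(|w|^4)$ in a half-plane, a second bound $o(w)$ on the real axis, a truncation of large jumps, and the polynomial form of Liouville's theorem.

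We keep their functional equation, curve and auxiliary processes, and derive again what is needed about them. The entire function and all of its analysis are replaced by one elementary statement, Lemma~\ref{lem:cancel}. Its proof needs no estimates because it uses the fact that the unknown measures are nonnegative.

The closest precedent is \citet[Sec.~5]{Iv}. He uses first passage times to turn a relation derived from the kernel equation into an equality in law between two differences of independent nonnegative variables, and we borrow this idea. His aim is a decomposition property, and he identifies the variables by Liouville's theorem, assuming atoms at zero, densities elsewhere and zero-free transforms. The usual uniqueness theorems for the Wiener-Hopf factorization likewise require the competing factors to be zero-free \citep{Kuz} or infinitely divisible \citep[Thm.~45.2]{Sato}; see \citet{DSTW} for a discussion and for the case without killing. None of these properties is known in advance for our unknown measures, and Lemma~\ref{lem:cancel} asks for none of them.

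Two ingredients in the proof of the lemma are classical. One is the splitting of a supremum at a first passage time, as in \citet{AK}. The other is the comparison of supports used for random walks in \citet[Sec.~XII.3]{Feller}. What we add is the observation that nonnegativity makes this comparison work for arbitrary \levy processes.

\subsection{Organization of the paper}
Sections~\ref{sec:facts} and~\ref{sec:sub} state the textbook results that we use, and Section~\ref{sec:main} states the theorem. The proof is in Section~\ref{sec:proof}. Section~\ref{sec:special} illustrates the lemma in two cases and is not needed for the proof.

\section{Basic facts}\label{sec:facts}
The transform of a finite measure $\mu$ on $\R$ is $\hat\mu(w)=\int e^{-wx}\mu(\D x)$. Its values for $w\in i\R$ determine $\mu$. We write $*$ for convolution and $\delta$ for the unit mass at~$0$. The Laplace exponent $\phi$ of a \levy process $X$ is defined by $\e e^{-wX(t)}=e^{t\phi(w)}$.

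\emph{First passage} \citep[Thm.~VII.1]{Bertoin}. Let $X$ be spectrally positive with finite $d=-\e X(1)$. For $w\geq 0$ let $\Phi(w)$ be the largest nonnegative root of $\phi(\alpha)=w$. Then $\Phi(0)=0$ exactly when $d\geq 0$, and for $\alpha>\Phi(0)$ we have $\phi(\alpha)>0$ and $\Phi(\phi(\alpha))=\alpha$. The times $\tau(x)=\inf\{t\geq 0:X(t)<-x\}$ form a possibly killed subordinator, with
\begin{equation}\label{eq:passage}
\e\big[e^{-w\tau(x)};\tau(x)<\infty\big]=e^{-\Phi(w)x},\qquad x\geq 0.
\end{equation}
Being Laplace exponents, $\phi$ and $-\Phi$ are defined and continuous for $\Re w\geq 0$ and analytic for $\Re w>0$. Formula~\eqref{eq:passage} holds for $\Re w\geq 0$ and gives $\Re\Phi(w)\geq\Phi(\Re w)$. By the identity theorem and continuity,
\begin{equation}\label{eq:inverse}
\phi(\Phi(w))=w,\qquad \Re w\geq 0.
\end{equation}
In particular, $\Phi(w)\neq 0$ for $w\neq 0$.

\emph{Wiener-Hopf factorization} \citep[Thms.~45.2 and~45.7]{Sato}. Let $Z$ be any real \levy process, with exponent $\phi_Z$, running supremum $\overline Z$ and running infimum $\underline Z$. Let $e_p$ be an independent exponential time of rate $p>0$. The factors of the pair $(Z,p)$ are
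\[
\Psi^+(w)=\e e^{-w\overline Z(e_p)}\quad(\Re w\geq 0),\qquad
\Psi^-(w)=\e e^{-w\underline Z(e_p)}\quad(\Re w\leq 0),
\]
and they satisfy
\begin{equation}\label{eq:WH}
(p-\phi_Z(w))\,\Psi^+(w)\Psi^-(w)=p,\qquad w\in i\R.
\end{equation}

\section{Auxiliary subordinators}\label{sec:sub}
One more standard fact is needed to state the theorem. For spectrally-positive $X$, the ascending ladder time process is a possibly killed subordinator with exponent $-w/\Phi(w)$, see \citet[Sec.~6.5.2]{Kyp}. Its killing rate is $\lim_{w\downarrow 0}w/\Phi(w)=d^+$, where $d^+=\max(d,0)$. So there is an unkilled subordinator $Y$ with exponent
\begin{equation}\label{eq:Y}
\phi^Y(w)=d^+-\frac{w}{\Phi(w)}.
\end{equation}
Like~\eqref{eq:inverse}, this formula extends from $w>0$ to all $w\neq 0$ with $\Re w\geq 0$. For a pure drift $X(t)=-dt$ these facts hold trivially, with $\Phi(w)=w/d$ and $Y=0$.

\section{Transform of the stationary workload}\label{sec:main}
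Let $\phi_i,\Phi_i,\tau_i,Y_i$ be the objects above for the input $X_i$, with $Y_1$ and $Y_2$ independent. Put
\begin{align*}
X_L(t)&=Y_1(r_2t)-Y_2(t), & p_L&=d_2^++r_2d_1^+,\\
X_R(t)&=Y_1(t)-Y_2(r_1t), & p_R&=d_1^++r_1d_2^+.
\end{align*}
Both rates are positive by~\eqref{eq:stability}. Let $\Psi_L^\pm$ and $\Psi_R^\pm$ be the factors of $(X_L,p_L)$ and $(X_R,p_R)$. By~\eqref{eq:Y}, the exponents of $X_L$ and $X_R$ satisfy, for $w\in i\R\setminus\{0\}$,
\begin{equation}\label{eq:exponents}
p_L-\phi_L(w)=\frac{r_2w}{\Phi_1(w)}-\frac{w}{\Phi_2(-w)},\qquad
p_R-\phi_R(w)=\frac{w}{\Phi_1(w)}-\frac{r_1w}{\Phi_2(-w)}.
\end{equation}
Finally, set
\[
p_L^0=d_2+r_2d_1^++d_1^-/r_1,\qquad p_R^0=d_1+r_1d_2^++d_2^-/r_2.
\]
Here $d^-=\min(d,0)$, which is the sign convention in force in \citet[Sec.~6.1]{BI}. When $r_i=0$, condition~\eqref{eq:stability} gives $d_i^-=0$, and the term $d_i^-/r_i$ is omitted.

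\begin{theorem}[Boxma and Ivanovs]\label{thm:main}
For $\alpha_1>\Phi_1(0)$ and $\alpha_2>\Phi_2(0)$,
\begin{multline*}
\e e^{-\alpha_1W_1-\alpha_2W_2}=\frac{1}{(1-r_1r_2)(\phi_1(\alpha_1)+\phi_2(\alpha_2))}\\
\times\left(p_R^0(\alpha_1-r_2\alpha_2)\frac{\Psi_L^-(-\phi_2(\alpha_2))}{\Psi_R^-(-\phi_2(\alpha_2))}
+p_L^0(\alpha_2-r_1\alpha_1)\frac{\Psi_R^+(\phi_1(\alpha_1))}{\Psi_L^+(\phi_1(\alpha_1))}\right).
\end{multline*}
\end{theorem}

The proof applies to every stationary distribution. Since the values above determine the law, it also shows that the stationary distribution is unique.

\section{Proof}\label{sec:proof}
There are three steps. Subsection~\ref{sec:fe} expresses the workload transform through two boundary measures. Subsection~\ref{sec:cancel} proves the cancellation lemma, which does not refer to the queues. Subsection~\ref{sec:solve} applies the lemma to find the boundary measures.

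\subsection{The functional equation}\label{sec:fe}
Define nonnegative measures on $[0,\infty)$ by
\[
\beta_1(A)=\e\int_0^1 1_{\{W_2(t)\in A\}}\D L_1(t),\qquad
\beta_2(A)=\e\int_0^1 1_{\{W_1(t)\in A\}}\D L_2(t),
\]
and let $F_i=\hat\beta_i$. The next result appears in \citet{BI}. We include a proof, based as theirs is on the martingale of \citet{KW92}.

\begin{prop}\label{prop:fe}
The measures $\beta_1,\beta_2$ are finite, with masses
\begin{equation}\label{eq:mass}
F_1(0)=\frac{d_1+r_1d_2}{1-r_1r_2},\qquad F_2(0)=\frac{d_2+r_2d_1}{1-r_1r_2}.
\end{equation}
For $\Re\alpha_1,\Re\alpha_2\geq 0$,
\begin{multline}\label{eq:fe}
(\phi_1(\alpha_1)+\phi_2(\alpha_2))\,\e e^{-\alpha_1W_1-\alpha_2W_2}\\
=(\alpha_1-r_2\alpha_2)F_1(\alpha_2)+(\alpha_2-r_1\alpha_1)F_2(\alpha_1).
\end{multline}
\end{prop}

\begin{proof}
Let $V(t)=W_1(t)+r_1W_2(t)$. By~\eqref{eq:model},
\[
V(1)-V(0)=X_1(1)+r_1X_2(1)+(1-r_1r_2)L_1(1),
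\]
which is bounded below by an integrable variable. By stationarity $\min(V(1),n)-\min(V(0),n)$ has mean zero, and its positive and negative parts converge monotonically to those of $V(1)-V(0)$. Hence $V(1)-V(0)$ is integrable with mean zero. This gives the value of $F_1(0)=\e L_1(1)$, and $F_2(0)$ follows by symmetry.

Next, $L_1$ and $L_2$ are continuous. Indeed, at a jump of $L_1$ we have $W_1(t)=0$, so $0\geq\Delta W_1(t)\geq\Delta L_1(t)-r_1\Delta L_2(t)$. Thus $\Delta L_1\leq r_1\Delta L_2$ at all times, and likewise $\Delta L_2\leq r_2\Delta L_1$. As $r_1r_2<1$, both jumps vanish.

Now put $k=\phi_1(\alpha_1)+\phi_2(\alpha_2)$ and $K=(\alpha_1-r_2\alpha_2)L_1+(\alpha_2-r_1\alpha_1)L_2$. The process $H(t)=e^{-\alpha_1W_1(t)-\alpha_2W_2(t)}$ is the product of the martingale $e^{-\alpha_1X_1(t)-\alpha_2X_2(t)-kt}$ and the continuous finite-variation process $H(0)e^{kt-K(t)}$. Integration by parts shows that
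\[
H(t)-H(0)-k\int_0^tH(s)\,\D s+\int_0^tH(s)\,\D K(s)
\]
is a local martingale. Its modulus has an integrable supremum over $[0,1]$, because $|H|\leq 1$ and $\e L_i(1)<\infty$. So its mean at $t=1$ is zero, and stationarity gives $k\,\e H(0)=\e\int_0^1H\,\D K$. This is~\eqref{eq:fe}, since $\D L_i$ is carried by $\{t:W_i(t)=0\}$.
\end{proof}

\subsection{A cancellation lemma}\label{sec:cancel}
The two processes in the following lemma need not be related in any way.

\begin{lemma}\label{lem:cancel}
Let $Z,Z'$ be real \levy processes and let $p,p'>0$. Let $\pi^+$ be the law of $\overline Z(e_p)$ and $\pi^-$ the law of $\underline{Z}'(e_{p'})$. Suppose that $\mu$ and $\nu$ are finite nonnegative measures, on $[0,\infty)$ and $(-\infty,0]$ respectively, such that
\begin{equation}\label{eq:conv}
\mu*\pi^-=\nu*\pi^+.
\end{equation}
Then $\mu=c\,\pi^+$ and $\nu=c\,\pi^-$, where $c$ is the common mass of $\mu$ and $\nu$.
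\end{lemma}

\begin{proof}
Take $\eps>0$ with $\pi^+(\{\eps\})=\pi^-(\{-\eps\})=0$; this excludes only countably many values. Let $T=\inf\{t\geq 0:Z(t)>\eps\}$ and
\[
s^+=\p(\overline Z(e_p)\in\cdot\,;\,e_p<T),\qquad g^+=\p(Z(T)\in\cdot\,;\,T<e_p).
\]
Then $s^+$ is carried by $[0,\eps)$ and $g^+$ by $[\eps,\infty)$. Also $s^+\neq 0$, because $T>0$ by right-continuity. On $\{T<e_p\}$ we have
\[
\overline Z(e_p)=Z(T)+\sup_{0\leq t\leq e_p-T}\big(Z(T+t)-Z(T)\big).
\]
Given this event, the last term is independent of $Z(T)$ and has law $\pi^+$, by the strong Markov property and the lack of memory of $e_p$. Hence $\pi^+=s^++g^+*\pi^+$. The same argument for the infimum of $Z'$ gives nonnegative measures $s^-\neq 0$ on $(-\eps,0]$ and $g^-$ on $(-\infty,-\eps]$, so that altogether
\begin{equation}\label{eq:renewal}
(\delta-g^\pm)*\pi^\pm=s^\pm.
\end{equation}

Convolve~\eqref{eq:conv} with $(\delta-g^+)*(\delta-g^-)$. We get two expressions for one finite signed measure:
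\begin{equation}\label{eq:m}
m:=\mu*s^-*(\delta-g^+)=\nu*s^+*(\delta-g^-).
\end{equation}
The measure $\mu*s^-$ is carried by $(-\eps,\infty)$, so $\mu*s^-*g^+$ is carried by $(0,\infty)$. Therefore $m$ coincides with $\mu*s^-$ on $(-\infty,0]$. Symmetrically, on $[0,\infty)$ it coincides with $\nu*s^+$, which is carried by $(-\infty,\eps)$. Thus \emph{$m$ is nonnegative and carried by $(-\eps,\eps)$}.

The measure $s=s^+*s^-$ is also nonnegative and carried by $(-\eps,\eps)$, and it has mass $a>0$. By~\eqref{eq:renewal} and~\eqref{eq:m},
\[
m*\pi^+=\mu*s,\qquad m*\pi^-=\nu*s.
\]
In particular, $m$ has mass $ca$. Divide both identities by $a$ and let $\eps\downarrow 0$ through the allowed values. Then $m/a\to c\,\delta$ and $s/a\to\delta$ weakly, since these are nonnegative measures of fixed mass whose supports shrink to $\{0\}$. In the limit, $c\,\pi^+=\mu$ and $c\,\pi^-=\nu$.
\end{proof}

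\subsection{Identification of the boundary measures}\label{sec:solve}
Following \citet{CB} and \citet{BI}, take $\alpha_1=\Phi_1(w)$ and $\alpha_2=\Phi_2(-w)$ in~\eqref{eq:fe}, with $w\in i\R\setminus\{0\}$. The left side vanishes by~\eqref{eq:inverse}. Multiplying by $w/(\Phi_1(w)\Phi_2(-w))$ and using~\eqref{eq:exponents}, we find
\[
(p_R-\phi_R(w))F_2(\Phi_1(w))=(p_L-\phi_L(w))F_1(\Phi_2(-w)).
\]
Multiply this by the product of all four Wiener-Hopf factors. By~\eqref{eq:WH},
\begin{equation}\label{eq:key}
\Big[p_RF_2(\Phi_1(w))\Psi_L^+(w)\Big]\Psi_L^-(w)
=\Big[p_LF_1(\Phi_2(-w))\Psi_R^-(w)\Big]\Psi_R^+(w),
\end{equation}
and continuity extends this to $w=0$.

By~\eqref{eq:passage}, the function $F_2(\Phi_1(w))$, $\Re w\geq 0$, is the transform of the finite nonnegative measure $\int\p(\tau_1(x)\in\cdot)\,\beta_2(\D x)$ on $[0,\infty)$. So the first bracket in~\eqref{eq:key} is, for $\Re w\geq 0$, the transform of a finite nonnegative measure $\mu$ on $[0,\infty)$. In the same way the second bracket is, for $\Re w\leq 0$, the transform of a finite nonnegative measure $\nu$ on $(-\infty,0]$. Hence~\eqref{eq:key} is equation~\eqref{eq:conv} with $(Z,p)=(X_R,p_R)$ and $(Z',p')=(X_L,p_L)$. Lemma~\ref{lem:cancel} gives $\hat\mu=c\,\Psi_R^+$ and $\hat\nu=c\,\Psi_L^-$. The factors are strictly positive at real arguments, so
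\begin{equation}\label{eq:solution}
F_2(\Phi_1(u))=\frac{c}{p_R}\,\frac{\Psi_R^+(u)}{\Psi_L^+(u)},\qquad
F_1(\Phi_2(u))=\frac{c}{p_L}\,\frac{\Psi_L^-(-u)}{\Psi_R^-(-u)},\qquad u\geq 0.
\end{equation}

At $u=0$ this reads $c=p_RF_2(\Phi_1(0))=p_LF_1(\Phi_2(0))$. We claim that
\begin{equation}\label{eq:c}
(1-r_1r_2)\,c=p_R\,p_L^0=p_L\,p_R^0.
\end{equation}
By~\eqref{eq:stability} some $d_i$ is positive, and by symmetry we may suppose that $d_1>0$. Then $\Phi_1(0)=0$ and $p_L^0=d_2+r_2d_1$, so the first equality follows from~\eqref{eq:mass}. If $d_2\geq 0$, the second holds because $p_L^0=p_L$ and $p_R^0=p_R$. If $d_2<0$, it holds because $p_L=r_2p_R$ and $p_L^0=r_2p_R^0$.

Finally, put $u=\phi_1(\alpha_1)$ in the first formula of~\eqref{eq:solution} and $u=\phi_2(\alpha_2)$ in the second, where $\alpha_i>\Phi_i(0)$. With~\eqref{eq:c} we obtain
\[
F_2(\alpha_1)=\frac{p_L^0}{1-r_1r_2}\frac{\Psi_R^+(\phi_1(\alpha_1))}{\Psi_L^+(\phi_1(\alpha_1))},\qquad
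F_1(\alpha_2)=\frac{p_R^0}{1-r_1r_2}\frac{\Psi_L^-(-\phi_2(\alpha_2))}{\Psi_R^-(-\phi_2(\alpha_2))}.
\]
Substituting in~\eqref{eq:fe} and dividing by $\phi_1(\alpha_1)+\phi_2(\alpha_2)>0$ proves Theorem~\ref{thm:main}.\qed

\begin{remark}
When $d_1\geq 0$, the first formula in~\eqref{eq:solution} has a simple reading. If $U$ has law $\beta_2/F_2(0)$, then
\[
\tau_1(U)+\overline X_L(e_{p_L})\stackrel{d}{=}\overline X_R(e_{p_R}),
\]
where $U$, $\tau_1$ and $\overline X_L(e_{p_L})$ are independent. Here $\tau_1(U)$ is the time the first server would need to clear the workload $U$ without help.
\end{remark}

\section{Special cases}\label{sec:special}
Two instances of Lemma~\ref{lem:cancel} show the roles of the limit in $\eps$ and of nonnegativity.

\subsection{Compound Poisson processes}
Suppose that $Z$ and $Z'$ are compound Poisson processes without drift, as $X_R$ and $X_L$ are when both inputs have bounded variation. Then no limit is needed. With $\eps=0$ in the definition of $T$, the measures $s^\pm$ are positive multiples of $\delta$, and $g^\pm$ are the defective laws of the first strict ladder heights. The two expressions in~\eqref{eq:m} are carried by $[0,\infty)$ and $(-\infty,0]$, so $m$ is a multiple of $\delta$. This is the classical random walk argument.

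\subsection{Brownian motions}
Let $Z$ and $Z'$ be standard Brownian motions and $p=p'=1/2$, so that $\hat\pi^\pm(w)=1/(1\pm w)$. The pair $\mu=\delta$, $\nu=2\pi^--\delta$ has the required supports and satisfies~\eqref{eq:conv}, but $\mu$ is not a multiple of $\pi^+$. So the lemma fails for signed measures. In analytic terms this pair corresponds to the nonconstant entire function $\hat\mu(w)/\hat\pi^+(w)=1+w$. Functions of this kind are excluded by growth estimates in the original proof, and by nonnegativity in the present one.

\begin{thebibliography}{99}

\bibitem[Alili and Kyprianou(2005)]{AK}
L.~Alili and A.~E. Kyprianou (2005).
Some remarks on first passage of \levy processes, the American put and pasting principles.
\emph{Ann. Appl. Probab.} \textbf{15}, 2062--2080.

\bibitem[Bertoin(1996)]{Bertoin}
J.~Bertoin (1996).
\emph{\levy Processes}. Cambridge University Press.

\bibitem[Boxma and Ivanovs(2013)]{BI}
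O.~Boxma and J.~Ivanovs (2013).
Two coupled \levy queues with independent input.
\emph{Stochastic Systems} \textbf{3}, 574--590. Section numbers refer to arXiv:1306.2229.

\bibitem[Cohen and Boxma(1983)]{CB}
J.~W. Cohen and O.~J. Boxma (1983).
\emph{Boundary Value Problems in Queueing System Analysis}. North-Holland.

\bibitem[D\"oring et~al.(2023)]{DSTW}
L.~D\"oring, M.~Savov, L.~Trottner and A.~R. Watson (2023).
The uniqueness of the Wiener-Hopf factorisation of \levy processes and random walks.
arXiv:2312.13106.

\bibitem[Fayolle and Iasnogorodski(1979)]{FI}
G.~Fayolle and R.~Iasnogorodski (1979).
Two coupled processors: the reduction to a Riemann-Hilbert problem.
\emph{Z. Wahrsch. Verw. Gebiete} \textbf{47}, 325--351.

\bibitem[Feller(1971)]{Feller}
W.~Feller (1971).
\emph{An Introduction to Probability Theory and Its Applications}, Vol.~II, 2nd ed. Wiley.

\bibitem[Ivanovs(2019)]{Iv}
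J.~Ivanovs (2019).
Stochastic decompositions in bivariate risk and queueing models with mutual assistance.
arXiv:1911.06867.

\bibitem[Kella and Whitt(1992)]{KW92}
O.~Kella and W.~Whitt (1992).
Useful martingales for stochastic storage processes with \levy input.
\emph{J. Appl. Probab.} \textbf{29}, 396--403.

\bibitem[Kella and Whitt(1996)]{KW96}
O.~Kella and W.~Whitt (1996).
Stability and structural properties of stochastic storage networks.
\emph{J. Appl. Probab.} \textbf{33}, 1169--1180.

\bibitem[Kuznetsov(2011)]{Kuz}
A.~Kuznetsov (2011).
Analytic proof of Pecherskii-Rogozin identity and Wiener-Hopf factorization.
\emph{Theory Probab. Appl.} \textbf{55}, 432--443.

\bibitem[Kyprianou(2006)]{Kyp}
A.~E. Kyprianou (2006).
\emph{Introductory Lectures on Fluctuations of \levy Processes with Applications}. Springer.

\bibitem[Sato(1999)]{Sato}
K.~Sato (1999).
\emph{\levy Processes and Infinitely Divisible Distributions}. Cambridge University Press.

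\end{thebibliography}
\end{document}
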